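\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{Topological Modular Forms of Level $N$ over the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Otop}{\mathcal{O}^{\mathrm{top}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\sm}{\wedge}
\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\dfn}{\textbf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
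\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\begin{abstract}
We construct spectra of topological modular forms for $\Gamma_0(N)$ without
inverting $N$, for every $N\neq4$, and describe their homotopy. At level $4$
there is an obstruction. We also determine exactly which of these spectra are
ring spectra.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about topological modular forms of level $N$ at the primes which
divide $N$. The usual spectrum $\TMF_0(N)$ vanishes at these primes. The
Katz--Mazur stack $\M_0(N)$ is defined over $\Z$, but it is not \'etale over
the moduli stack of elliptic curves, so the Goerss--Hopkins--Miller sheaf cannot
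be evaluated on it. This is why Mahowald and Rezk \cite{MR} invert $3$ in their
computation of $\pi_*\TMF_0(3)$. We extend that computation to $\Z$, and from
level $3$ to all levels but one.

We look for a $\TMF$-module $R(N)$, with $R(N)[\frac1N]\simeq\TMF_0(N)$, whose
descent spectral sequence is
$$H^s(\M_0(N),\omega^{t})\Longrightarrow\pi_{2t-s}R(N).$$
We call such a module a \emph{model} if it meets two conditions, stated in
\S\ref{sec:models}. One concerns the inversion $[-1]$, and the other says that
two evident maps of moduli stacks are realized. We prove that \emph{a model
exists if and only if $N\neq4$, and that it is unique if $N\neq2$}
\eqref{thm:main}. The failure at level $4$ does not depend on our two
conditions alone: no homotopy ring spectrum over $\TMF$ realizes $\M_0(4)$
\eqref{thm:four}.

The homotopy of $R(N)$ agrees with the ring of modular forms away from $2$ and
$3$. After completion at either of these primes, $R(N)$ is an explicit wedge of
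spectra from a finite list which does not depend on $N$ \eqref{thm:split}. At
level $3$ no completion is needed:
$$R(3)[\tfrac13]\simeq\TMF_0(3),\qquad
R(3)[\tfrac12]\simeq\TMF[\tfrac12]\vee\Sigma^4\TMF_0(2).$$
The spectrum $Y=\TMF_0(3)$ turns out to govern the levels $2^k$ as well. For
$k\geq3$ and $b=2^{k-3}$ there is a $2$-adic equivalence
$$R(2^k)\simeq Y'\vee Y^{\vee(b-1)}\vee(\Sigma^{16}Y\vee\Sigma^{32}Y)^{\vee b},$$
where $Y'$ is the cofiber of $(2,1)\colon\TMF\ra\TMF\vee Y$. The homotopy
groups of the spectra on the list are known or are computed below, except for
two spectra at the prime $2$, whose groups we give only by long exact sequences.

Finally, $R(N)$ is a homotopy commutative ring when $N$ is divisible by neither
$4$ nor $9$, and also for $N=12$ or $18$, but not for $N=8$, $9$ or $20$. The
exact criterion is \eqref{thm:ring}.

Most earlier work inverts the level. Behrens and Ormsby \cite{BO} computed
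$\pi_*\TMF_0(5)$, and Hill and Lawson \cite{HL} extended the spectra over the
cusps. Meier \cite{Mei} split $\TMF_0(N)$ at $2$ for odd $N$ with
$4\nmid\varphi(N)$. Meier and Ozornova \cite{MO} split $\TMF_0(7)$ at $3$, and
predicted such splittings at all primes not dividing the level. Our argument
starts from a completed form of that prediction, so we include its proof.

At primes dividing the level, the closest results come from the equivariant
$\TMF$ of Lurie and of Gepner and Meier \cite{GM}, whose fixed points for cyclic
groups see torsion points rather than subgroups. Our $R(2)$ is a summand of the
spectrum computed by Chua \cite{Chu}, and $R(3)_{(3)}$ is closely related to the
spectrum $\TMF^{\Z/3}$ determined by Lin, Tominaga and Yamashita \cite{LTY}.
Ma and Zhu \cite{MZ} study such level structures by means of spectral moduli
problems. Our method is different. We show that the ideal of one component of
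$\M_0(N)_{\F_p}$ is projective in a suitable sense, and then use the computation
of \cite{MR} to realize projective objects and the maps between them.

\section{Spectra of integral modular forms}\label{sec:models}

Let $\M$ be the moduli stack of elliptic curves over $\Z$, with universal curve
$\cC$, Hodge bundle $\omega$, and sheaf of $E_\infty$-rings $\Otop$. By
\cite{MM}, $\TMF$-modules are the same as quasi-coherent $\Otop$-modules. Maps,
duals and smash products will be $\TMF$-linear.

A module $X$ is \dfn{even} if its odd homotopy sheaves vanish and its zeroth
homotopy sheaf $V(X)$ is a vector bundle. We then say that $X$ \dfn{realizes}
$V(X)$, and we use the same words over localizations of $\Z$. Even modules are
dualizable, and $V$ is monoidal and detects equivalences. The descent spectral
sequence
$$H^s(\M,V(X)\otimes\omega^t)\Longrightarrow\pi_{2t-s}X$$
is killed by $48$ for $s>0$, and has a horizontal vanishing line at a finite
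page \cite{MM}. So there is an exact sequence
\begin{equation}\label{eq:edge}
0\ra\Tors_nX\ra\pi_nX\ra H^0(\M,V(X)\otimes\omega^{n/2})\ra\Cok_nX\ra0,
\end{equation}
whose outer terms are killed by a power of $6$. (For odd $n$ the third term is
zero.) Our aim is to find these outer terms.

The stack $\M_0(N)$ of elliptic curves with a cyclic subgroup of order $N$, in
the sense of Drinfeld, is regular, and is finite flat over $\M$ of degree
$\psi(N)=N\prod_{p|N}(1+\frac1p)$ \cite[6.6.1]{KM}. Let $\B_N$ be the
pushforward of its structure sheaf. For a prime $p$ we always write $N=p^kM$
with $p\nmid M$, so that $\B_N=\B_{p^k}\otimes\B_M$. The forgetful map
$\M_0(N)\ra\M_0(M)$ has a section over $\F_p$, given by the kernel of the $k$th
iterate of Frobenius. Thus reduction mod $p$ factors as
\begin{equation}\label{eq:twomaps}
\B_M\ra\B_N\ra\B_M/p.
\end{equation}

An even module $X$ is \dfn{real} if $[-1]$ acts trivially on $V(X)$ and every
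class in $\pi_0(\TMF(3)\sm X)_{(2)}$ is a permanent cycle in the homotopy fixed
point spectral sequence for $\{\pm1\}$. This is a variant of the strong evenness
of \cite{HM}, and it holds for all $\TMF_0(N)$ by \eqref{lem:real}. A
\dfn{model of level $N$} is a module $R$ realizing $\B_N$ such that
\begin{enumerate}
\item $R$ is real, and
\item for each prime $p$, the maps \eqref{eq:twomaps} are induced by maps
$$\TMF_0(M)_{(p)}\ra R_{(p)}\ra\TMF_0(M)/p.$$
\end{enumerate}

\begin{thm}\label{thm:main}
A model $R(N)$ of level $N$ exists if and only if $N\neq4$. It satisfies
$R(N)[\frac1N]\simeq\TMF_0(N)$. If $N\neq2$, any two models are related by an
equivalence which induces the identity of $\B_N$.
\end{thm}

The proof is completed in \S\ref{sec:low}. We first reduce to the primes $2$
and $3$.

\begin{lemma}\label{lem:glue}
Let $V$ be a vector bundle on $\M$. Any realizations of $V_{(2)}$ and $V_{(3)}$
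are the localizations of a realization of $V$. If $X$ and $X'$ are even, a
homotopy class $X\ra X'$ inducing a given map of bundles is the same as a pair
of such classes, one at $2$ and one at $3$. The same holds over localizations
of $\Z$.
\end{lemma}
\begin{proof}
Over $\Z[\frac16]$ there is no higher cohomology, and every bundle is a summand
of a sum of powers of $\omega$. So there, and over $\Q$, the homotopy category
of even modules is equivalent to the category of bundles. Take the homotopy
fiber product of the realizations over $\Z_{(2)}$, $\Z_{(3)}$ and $\Z[\frac16]$,
over the rational one. Both claims follow by tensoring $V$, or $[X,X']$, with
the exact sequence
$$0\ra\Z\ra\Z_{(2)}\oplus\Z_{(3)}\oplus\Z[\tfrac16]\ra\Q^2\ra0.\qedhere$$
\end{proof}

Condition (2) is automatic for $p\geq5$. For $p\nmid N$ it says that
$R_{(p)}\simeq\TMF_0(N)_{(p)}$, so the lemma gives
$R[\frac1N]\simeq\TMF_0(N)$.

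\section{Real modules at the primes $2$ and $3$}

From now on $\{p,\ell\}=\{2,3\}$, and we localize at $p$ unless we say
otherwise. Put $T=\TMF$ and $Y=\TMF_0(\ell)$, and let
\begin{align*}
Z&=\TMF(3)^{h\{\pm1\}},&G&=PGL_2(\F_3)\cong\Sigma_4&&\text{if $p=2$,}\\
Z&=\TMF(2),&G&=GL_2(\F_2)\cong\Sigma_3&&\text{if $p=3$.}
\end{align*}
Then $Z$ belongs to a $G$-Galois cover of $\M$. This cover is a
$\{\pm1\}$-gerbe over a smooth affine curve $\Spec A$ of genus zero, with
$A^G=\Z_{(p)}[j]$. Bundles on which $[-1]$ acts trivially are thus the same as
modules over the twisted group ring $\Lambda=A\rtimes G$ which are finitely
generated and projective over $A$. We call such a bundle \dfn{projective} if it
is projective over $\Lambda$.

There is one supersingular curve $C_0$ over $\kappa=\overline{\F}_p$. It has
$j=0$, and just one maximal ideal $\m\subset A$ lies over it. The ring $A/p$ is
a domain, and $G$ acts freely on its spectrum away from $\m$. The inertia group
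at $\m$ is
$$G_0=\Aut(C_0)/\{\pm1\}=P\rtimes\Z/\ell,$$
where $P=Q_8/\{\pm1\}$ if $p=2$ and $P=\Z/3$ if $p=3$. The fiber of a bundle $V$
at $C_0$ is a $\kappa[G_0]$-module $\Phi V$, and we write $\Phi X=\Phi V(X)$.
By Deuring's lifting theorem, $C_0$ together with any automorphism of order $4$
or $3$ lifts to characteristic zero. Geometrically, the lift is $y^2=x^3-x$ or
$y^2=x^3+1$ respectively.

A \dfn{$G$-trace} is a map of the form $\sum_{g\in G}g\phi g^{-1}$ with $\phi$
linear over $A$. These are the maps which factor through a projective bundle.

\begin{lemma}\label{lem:proj}
If $\Phi V$ is free over $\kappa[P]$, then $V$ is projective.
\end{lemma}
\begin{proof}
The $G$-traces form an ideal of $\End_\Lambda V$. It suffices to show that this
ideal contains a unit locally at each maximal ideal $\mathfrak n$ of $A^G$. At
a geometric point over $\mathfrak n$, the fiber of $V$ is projective for the
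inertia group. Indeed, that group is trivial at ordinary points, has invertible
order in characteristic zero, and has Sylow $p$-subgroup $P$ at $C_0$. As
$A^G/\mathfrak n$ is perfect, the identity of $V$ is therefore a $G$-trace modulo
the radical of $\mathfrak nA$. A $G$-trace lifting it is invertible at
$\mathfrak n$.
\end{proof}

For $p=2$ we recall what we need from \cite[\S4]{MR}. We have
$\pi_*\TMF_1(3)=\Z_{(2)}[a_1,a_3,\Delta^{-1}]$, where $a_3$ is a unit and $a_1$
lifts the Hasse invariant. In filtration $s>0$, the spectral sequence for
$\{\pm1\}$ starts with the classes $\zeta^sf$, for $f$ a mod $2$ form of weight
congruent to $s$ mod $2$. The classes $\zeta a_1$ and $\zeta^3a_3$ detect $\eta$
and $\nu$, and
\begin{equation}\label{eq:d3}
d_3(a_3^2)=\zeta^3a_1a_3^2,\qquad d_3(\zeta a_3)=\zeta^4a_1a_3.
\end{equation}
The only other differential is $d_7$, and $\Delta^2$ is a permanent cycle. By
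\cite[4.1]{MR}, $\pi_{16i}Y=H^0(\M_0(3),\omega^{8i})$ and $\pi_{16i-1}Y=0$.

We will use the fact that an \'etale extension of a ring of permanent cycles
consists of permanent cycles, since differentials are derivations.

\begin{lemma}\label{lem:real}
We have $\pi_0Z=A$ and $\pi_{-1}Z=0$. An even module $X$ is real if and only if
$Z\sm X$ is a retract of a finite free $Z$-module on generators of degree $0$.
If $\mathcal X\ra\M$ is finite \'etale and $[-1]$ acts trivially on its fibers,
then $\Otop(\mathcal X)$ is real.
\end{lemma}
\begin{proof}
For $p=3$ all this follows from $\pi_*Z=A[u^{\pm1}]$, with $|u|=4$. Let $p=2$.
We obtain $\pi_*\TMF(3)$ from $\pi_*\TMF_1(3)$ by adjoining a primitive cube root
of unity and $\Delta^{2/3}$, and both are permanent cycles. Thus
$Z\simeq(Y\vee\Sigma^{16}Y\vee\Sigma^{32}Y)^{\vee2}$, which gives the first claim.

If $X$ is real, split the surjection of $A$-modules $\pi_0(Z\sm X)\ra V(X)$.
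This gives a map from a retract of a free $Z$-module to $Z\sm X$ which is an
isomorphism on homotopy sheaves. The converse is clear. In the last claim, the
bundle is an \'etale $A$-algebra.
\end{proof}

Hence real modules are closed under retracts, duals, smash products, and
cofibers of maps which induce inclusions of subbundles. We call a module
\dfn{projective} if it is real and its bundle is projective. The smash product
of a projective module with a real one is projective.

\begin{prop}\label{prop:maps}
Every projective bundle is realized by a projective module. If $Q$ is projective,
then $Q$ is a retract of a wedge of copies of $Z$. For every real $X$,
$$[Q,X]\cong\Hom(V(Q),V(X)),\qquad[X,Q]\cong\Hom(V(X),V(Q)),$$
and $[Q,\Sigma X]=[X,\Sigma Q]=0$.
\end{prop}
\begin{proof}
The module $Z$ is real and self-dual, and $V(Z)\cong\Lambda$. For $Q=Z$ the four
groups are $\pi_0$ and $\pi_{-1}$ of $Z\sm X$ and $Z\sm DX$, so the formulas
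follow from \eqref{lem:real}. By splitting idempotents, we realize any projective
bundle by a retract $Q'$ of a finite wedge of copies of $Z$, and the formulas
hold for $Q'$. If $Q$ is real with the same bundle, the identity lifts to an
equivalence $Q'\ra Q$.
\end{proof}

Let $E$ be the stalk of $\Otop$ at $C_0$. It is an $E_\infty$-ring with an action
of $\Aut(C_0)$, and $\pi_0E$ is the strict henselization of $A$ at $\m$. For
$p=2$, its spectral sequence for $\{\pm1\}$ is that of $\TMF(3)$ tensored over
$A$ with $\pi_0E$. When we take group cohomology of a sheaf, we mean that of its
stalk at $C_0$.

\section{Modular forms of level $p^k$}

Let $e_2(N)$ and $e_3(N)$ be the numbers of roots in $\Z/N$ of $x^2+1$ and of
$x^2+x+1$. They count the cyclic subgroups of order $N$ of $y^2=x^3-x$ and of
$y^2=x^3+1$, over $\mathbb C$, which are stable under all automorphisms.

Let $\Omega_M$ be the $G_0$-set of cyclic subgroups of order $M$ in $C_0$, so
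that $\Phi\B_M=\kappa[\Omega_M]$.

\begin{lemma}\label{lem:orbits}
An element of order $p$ in $G_0$ has $e_p(M)$ fixed points on $\Omega_M$. If
$M>1$, then $\Omega_M$ consists of $e_p(M)/2$ orbits with stabilizers of order
$p$, together with orbits on which $P$ acts freely.
\end{lemma}
\begin{proof}
The first claim follows by lifting to characteristic zero. Let $H=Q_8$ if $p=2$,
and $H=\Aut(C_0)$ if $p=3$. For an odd prime $n\neq p$, the nonabelian group $H$
acts faithfully and semisimply on $C_0[n]$, hence irreducibly. If $p=3$, it also
permutes the points of order $2$ transitively. So $H$ fixes no element of
$\Omega_M$ when $M>1$. The stabilizers in $G_0$ therefore have order $1$, $2$
or $3$. An element of order $p$ has two fixed points on $G_0/(\Z/p)$.
\end{proof}

Let $\I$ be the kernel of $\B_N\ra\B_M/p$. It is a vector bundle, and the two
inclusions into $\B_N$ give an exact sequence
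\begin{equation}\label{eq:pushout}
0\ra\B_M\xra{(p,-p)}\B_M\oplus\I\ra\B_N\ra0.
\end{equation}
The following is the key point of the paper.

\begin{prop}\label{prop:key}
If $k=1$ and $N\neq2$, then $\B_N/\B_M$ is projective. If $k\geq2$ and $N\neq4$,
then $\I$ is projective.
\end{prop}
\begin{proof}
Let $B$ be the complete local ring of $\M_0(p^k)$ at its unique point over $C_0$.
It is regular of dimension $2$. By \cite[13.4.7]{KM}, $B/p$ is the quotient of
$\kappa[[x,y]]$ by
\begin{equation}\label{eq:KM}
(y-x^{p^k})(x-y^{p^k})
\prod_{\substack{a+b=k\\a,b\geq1}}(x^{p^{a-1}}-y^{p^{b-1}})^{p-1}.
\end{equation}
Here $\kappa[[x]]$ and $\kappa[[y]]$ are the mod $p$ deformation rings of the
source and target of the isogeny, and $G_0$ acts on each. The first factor cuts
out the locus where the isogeny is the iterated Frobenius, and the second the
locus where its dual is. Setting $x=0$ gives
$\Phi\B_{p^k}=\kappa[y]/(y^d)$, with $d=p^{k-1}(p+1)$.

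Let $P'\subseteq P$ have order $n$. We claim that $(y)/(y^{n+1})$ is free over
$\kappa[P']$. This is the usual argument for weakly ramified extensions; compare
\cite{Koc}. The ring $\kappa[[y]]$ is a complete local ring of a rational curve,
on which $P'$ acts faithfully. So there is a coordinate $t$, with a simple pole
at our point, on which $P'$ acts by translations $t\mapsto t+c_g$. The polynomial
$h(t)=\prod(t+c_g)$ is additive and separable, so its derivative is a nonzero
constant. Hence
$$w=\sum_{g\in P'}g(1/t)=h'(t)/h(t)$$
is an invariant element of valuation exactly $n$. The norm element of
$\kappa[P']$ thus acts nontrivially on the $n$-dimensional module
$(y)/(y^{n+1})$, which proves the claim.

If $k=1$, then $\Phi(\B_p/\cO)\cong(y)/(y^{p+1})$. This is free over $\kappa[P']$
whenever $n\leq p$.

Now let $k\geq2$ and $n\leq p^{k-1}$, so that $n$ divides $d$. The ideal
$I=(p,y-x^{p^k})$ of $B$ is prime of height one, hence free of rank one. Restrict
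it to the branch $x=y^{p^k}$ of $B/p$, whose ring is $\kappa[[y]]$. This gives an
equivariant isomorphism
$$I\otimes_B\kappa[[y]]\cong(y-y^{p^{2k}})=(y).$$
The map $B\ra\kappa[y]/(y^n)$ which sends $x$ to $0$ factors through this branch.
So $I\otimes_B\kappa[y]/(y^n)\cong(y)/(y^{n+1})$ is free over $\kappa[P']$. The
powers of $w$ filter the fiber $I\otimes_B\kappa[y]/(y^d)$ by $d/n$ copies of
this module, so the fiber is free as well.

The fibers of $\B_N/\B_M$ and of $\I$ are obtained from the fibers just considered
by tensoring with $\kappa[\Omega_M]$. As $P$-modules they are sums of modules
induced from the stabilizers $P'$ of points of $\Omega_M$. By
\eqref{lem:orbits}, these have order at most $p$ unless $p=2$ and $M=1$. In that
case $n=4$, and our hypothesis gives $k\geq3$. Now apply \eqref{lem:proj}.
\end{proof}

\section{Topological modular forms of level $N$}\label{sec:construct}

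\begin{proof}[Proof of \eqref{thm:main} for $N\neq2,4$]
By \eqref{lem:glue} we may work at $p=2$ and $p=3$ separately. Put
$S=\TMF_0(M)$, and write $S\xra{q}S/p\xra{\partial}\Sigma S$ for the usual maps.
If $k=0$, the only model is $S$.

If $k=1$, write $\B_N=\B_M\oplus V(Q)$ with $Q$ projective, using
\eqref{prop:key} and \eqref{prop:maps}. The map $V(Q)\ra\B_M/p$ lifts to $\B_M$,
so it is realized. Thus $S\vee Q$ is a model. By condition (2) and
\eqref{prop:maps}, it maps to any other model by a map inducing the identity.

Let $k\geq2$. Let $J$ be the projective module realizing $\I$, and let
$\tilde p\colon S\ra J$ realize multiplication by $p$. Define $R$ as the homotopy
pushout of $S\xleftarrow{p}S\xra{\tilde p}J$. It comes with cofiber sequences
\begin{equation}\label{eq:cofibers}
S\xra{(p,-\tilde p)}S\vee J\xra{(i,\iota)}R\xra{\pm\partial r}\Sigma S,
\qquad J\xra{\iota}R\xra{r}S/p,
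\end{equation}
where $ri=q$. By \eqref{eq:pushout}, $R$ is real and realizes $\B_N$, and $i$ and
$r$ realize \eqref{eq:twomaps}.

Let $R'$ be any model, with its map $r'\colon R'\ra S/p$. Realize the inclusion
of $\I$ by $\iota'\colon J\ra R'$. Since $[J,\Sigma S]=0$, we have
$[J,S/p]=[J,S]/p=\Hom(\I,\B_M/p)$. Hence $r'\iota'=0$, and $J\ra R'\ra S/p$ is a
cofiber sequence, as one sees on homotopy sheaves. Since $[S,\Sigma J]=0$, the
map $q$ lifts to $i'\colon S\ra R'$.

Now $V(i')$ differs from the inclusion by a map $\B_M\ra\I$. That map is
realized, so we may correct $i'$ to make $V(i')$ the inclusion. As
$r'\circ pi'=qp=0$, the map $pi'$ factors through a map $S\ra J$. This induces
multiplication by $p$, so it is $\tilde p$. Therefore $(i',\iota')$ extends to a
map $R\ra R'$, which induces the identity of $\B_N$.
\end{proof}

\section{Levels $2$, $3$ and $4$}\label{sec:low}

At level $2$ we use the $\Z/2$-fixed points $D$ of the $S^1$-equivariant $\TMF$
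of \cite{GM}; see also \cite{Chu}. This is an even $E_\infty$-algebra with
$V(D)=\cO_{\cC[2]}$, and the restriction $D\ra T$ induces evaluation at the zero
section $e$. The base change of $D$ to the Lubin--Tate spectrum $\hat E$ of $C_0$
is $\hat E^{B\Z/2_+}$. The transfer $\tr\colon T\ra D$ is $D$-linear, and its
composite with restriction is $2$. It is split injective, because the transfer
$\Sigma T\ra T^{S^1}\simeq T\vee\Sigma T$ is split injective and factors through
its suspension.

\begin{prop}\label{prop:two}
At the prime $2$, the cofiber $R$ of $\tr\colon T\ra D$ is a model of level $2$.
It is a homotopy commutative ring, and $D\simeq T\vee R$.
\end{prop}
\begin{proof}
The function $\tr(1)$ is killed by the ideal of $e$ and has the value $2$ on $e$.
So it generates the ideal of the divisor $\M_0(2)=\cC[2]-e$ in $\cC[2]$. Thus
$R$ realizes $\B_2$. The unit and the restriction of $D$ give the maps
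$T\ra R\ra T/2$. As $\tr$ is $D$-linear and split as a map of $T$-modules, $R$ is
a quotient ring of $D$ in the homotopy category of $T$-modules.

It remains to see that $D$ is real. By \cite{HS}, $\hat E$ is Real oriented and
has a unit in the degree of the regular representation, and $\pi_0\hat E$
consists of permanent cycles. Restricting the orientation to
$\mathbb{RP}^\infty\subset\mathbb{CP}^\infty$ shows that the algebra
$\hat E^0B\Z/2$ is generated by a permanent cycle. The only possible
differentials on $V(D)$ are $d_3$, with target $V(D)\otimes\omega/2$, and then
$d_7$, with target $V(D)/\m$. Both targets inject into the corresponding groups
for $\hat E$, so both differentials vanish.
\end{proof}

We write $R(2)$ for the resulting integral model. Its $2$-primary homotopy is
contained in Chua's computation of $\pi_*D$.

For levels $3$ and $4$, let $x\colon\cC\ra\mathbb P$ be the double cover of a
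$\mathbb P^1$-bundle over $\M$ given by the Weierstrass coordinate. Let $F_n$ be
the pushforward of $\cO_{\mathbb P}(n\infty)$ to $\M$. It has the local basis
$1,x,\dots,x^n$, and $F_n/F_{n-1}=\omega^{-2n}$.

\begin{lemma}\label{lem:xline}
Over $\Z$ we have $\B_3/\cO\cong F_2^\vee\otimes\omega^{-6}$ and
$\B_4/\cO\cong F_4^\vee\otimes\omega^{-10}$. Over $\Z[\frac1\ell]$ we have
$F_\ell^\vee\cong\B_\ell$.
\end{lemma}
\begin{proof}
The division polynomials $3x^4+\cdots$ and $2x^6+\cdots$ are sections of
$\cO(d\infty)\otimes\omega^{2d}$, for $d=4$ and $6$. Their zero loci
$\mathcal D\subset\mathbb P$ pull back to the divisors $\cC[3]-e=\M_1(3)$ and
$\cC[4]-\cC[2]=\M_1(4)$, which are regular \cite[5.1.1]{KM}. By flat descent,
$\mathcal D$ is regular and finite flat over $\M$. It agrees rationally with
$\M_0(3)$ or $\M_0(4)$, hence integrally, as both are normal.

Now $\cO_{\mathcal D}/\cO$ is the first derived pushforward of
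$\cO(-\mathcal D)$. The dualizing sheaf of $\mathbb P$ is
$\cO(-2\infty)\otimes\omega^{-2}$, so Serre duality identifies this with
$F_{d-2}^\vee\otimes\omega^{2-2d}$. Over $\Z[\frac1\ell]$, the stack $\M_0(\ell)$
is cut out by a monic polynomial in $x$ of degree $\ell+1$. So there
$F_\ell\cong\B_\ell$, which is \'etale and hence self-dual.
\end{proof}

\begin{thm}\label{thm:three}
There is an equivalence
$R(3)[\frac12]\simeq\TMF[\frac12]\vee\Sigma^4\TMF_0(2)$. Consequently, in the
exact sequence
$$0\ra\Tors_nR(3)\ra\pi_nR(3)\ra H^0(\M_0(3),\omega^{n/2})\ra\Cok_nR(3)\ra0$$
the $2$-primary parts of the outer terms are those of \cite[4.1]{MR}, and the
$3$-primary parts vanish except for
\begin{align*}
\Tors_nR(3)_{(3)}&=\Z/3&&\text{for }n\equiv3,10,13,20,27,30,37,40\pmod{72},\\
\Cok_nR(3)_{(3)}&=\Z/3&&\text{for }n\equiv24,48\pmod{72}.
\end{align*}
\end{thm}
\begin{proof}
Over $\Z[\frac12]$, the trace and \eqref{lem:xline} give
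$\B_3\cong\cO\oplus(\B_2\otimes\omega^{-6})$. Both inclusions are realized, by
condition (2), \eqref{prop:maps} and \eqref{lem:glue}. The spectrum $\TMF_0(2)$
is $8$-periodic, and its homotopy is its ring of modular forms. The listed
groups are those of $\TMF_{(3)}$ \cite{Bau}.
\end{proof}

We will see in \eqref{thm:ring} that $R(3)$ is a ring spectrum. As $\Delta^6$
survives at both primes, $R(3)$ is $144$-periodic.

The next result completes the proof of \eqref{thm:main}.

\begin{thm}\label{thm:four}
The bundle $\B_4$ has a realization. No realization $X$ is real, and none admits
a map $X\sm X\ra X$ which induces the multiplication of $\B_4$.
\end{thm}
\begin{proof}
Only $p=2$ is at issue. By \eqref{lem:xline}, $\B_4$ maps onto the projective
bundle $\B_3\otimes\omega^{-10}$, and the kernel is an extension of $\omega^{-2}$
by $\cO$. The group $H^1(\M,\omega^2)=\Z/4$ is generated by the class of $\nu$
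\cite{Bau}. So $\B_4$ is realized by the wedge $X_0$ of a projective module and
the cofiber of a multiple of $\nu\colon\Sigma^3T\ra T$.

Let $X$ be even, with $[-1]$ acting trivially on $V=V(X)$. In the spectral
sequence for $\{\pm1\}$ acting on $E\sm X$, write $d_3(v)=\zeta^3\Theta_X(v)$.
This defines a linear map of stalks $\Theta_X\colon V\ra V\otimes\omega/2$. Its
trace $\theta(X)\in\omega/2$ is additive in cofiber sequences of such modules,
and vanishes if $X$ is real. Applying \eqref{eq:d3} to the generator
$a_3^2\Delta^{-2/3}$ of $\omega^{-2}$ gives $\theta(\Sigma^4T)=a_1$. Therefore
$\theta(X_0)=a_1$.

We claim that $\theta(X)\neq0$ for every realization $X$ of $\B_4$. In the
descent spectral sequence for maps $X_0\ra X$, consider
$d_3(\mathrm{id})\in H^3(\M,\End(\B_4)\otimes\omega)$. By the Leibniz rule it
restricts to $\zeta^3(\Theta_X-\Theta_{X_0})$ on $\{\pm1\}$. If $\theta(X)=0$,
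then taking traces shows that $\zeta^3a_1$ is in the image of
$$H^3(Q_8,\omega)\ra H^3(\{\pm1\},\omega)=\zeta^3\cdot\omega/2.$$
By periodicity this is the restriction in Tate degree $-1$, which is induced by
summing over $P=Q_8/\{\pm1\}$. So $a_1$ is a $P$-norm in $\omega/2$. But the norm
kills the two-dimensional $\kappa[P]$-module $\omega/(2,\m^2)$, which is too
small to have a free summand. The Hasse invariant has a simple zero, so $a_1$ is
nonzero in this module. This proves the claim, and shows that $X$ is not real.

A product on $X$ would make $\Theta_X$ a derivation. By \eqref{eq:KM},
$$\B_4\otimes\kappa((x))\cong\kappa((x))\times\kappa((x))\times
\kappa((x))[y]/(y^4-x).$$
A $\kappa((x))$-linear derivation vanishes on the first two factors. On the third
it is $(\sum_{i=0}^3 c_iy^i)\,d/dy$, with trace $(1+2+3)c_1=0$. So $\theta(X)=0$,
which again contradicts the claim.
\end{proof}

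\section{The homotopy of $R(N)$}

Fix $p$, and recall that $Y=\TMF_0(\ell)$. Define
\begin{align*}
Y_i&=\Sigma^{16i}Y,&U&=\TMF_0(5),&\tilde U&=\TMF_1(5)^{h\{\pm1\}}&&\text{if $p=2$,}\\
Y_i&=\Sigma^{4i}Y,&U&=T\vee\Sigma^{36}T,&\tilde U&=U\sm Y&&\text{if $p=3$.}
\end{align*}
Let $U'$ be the cofiber of $U\ra\tilde U$, and $Y'$ the cofiber of
$(p,1)\colon T\ra T\vee Y$. All these modules are real.

\begin{thm}\label{thm:split}
Let $N=p^kM$ be different from $1$, $p$ and $4$. Put
$$K=\begin{cases}
U^{\vee e_p(M)/2}&\text{if $M>1$ and $k\leq1$,}\\
(U\vee U')^{\vee e_p(M)/2}&\text{if $M>1$ and $k\geq2$,}\\
Y'&\text{if $M=1$.}
\end{cases}$$
There is a map
$$K\vee Y^{\vee a}\vee\bigvee_{0<i<\ell}Y_i^{\vee b}\longrightarrow R(N)_{(p)}$$
which is an equivalence after $p$-completion and an isomorphism on $\Tors_*$ and
$\Cok_*$. The multiplicities are determined by
$$(\ell+1)\bigl(a+(\ell-1)b\bigr)=\psi(N)-\rank V(K),\qquad
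a-b=\begin{cases}e_\ell(N)&\text{if $M>1$,}\\-1&\text{if $M=1$.}\end{cases}$$
\end{thm}

The levels $N=p$ were treated in \S\ref{sec:low}. We prove the theorem after
three lemmas.

The modules $\Phi Y_i$, for $0\leq i<\ell$, are induced from the $\ell$
characters of $\Z/\ell$. So they are the indecomposable projective
$\kappa[G_0]$-modules. We have $U=\Otop(\mathcal X)$, where $\mathcal X$ is
$\M_0(5)$ if $p=2$, and is the double cover $\M[\sqrt\Delta]$ if $p=3$. (In the
latter case $\Delta^{3/2}$ is a permanent cycle, since $\Delta^3$ is.) In both
cases $\Phi U=\kappa[G_0/(\Z/p)]$ and $\Phi\tilde U=\kappa[G_0]$. In particular
$\tilde U$ is projective.

\begin{lemma}\label{lem:transfer}
Multiplication by $p$ on $U$ factors through $U\ra\tilde U$. If $p=2$ and
$\Z/4\subset\Aut(C_0)$, the transfer $\pi_0E^{h\{\pm1\}}\ra\pi_0E^{h\Z/4}$ sends
$1$ to $2$.
\end{lemma}
\begin{proof}
For $p=3$, the transfer $Y\ra T$ sends $1$ to $3$, as $\pi_0T$ is torsion free.
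For $p=2$, let $F$ be $\TMF_1(5)$ or $E$, with its action of $H=\Z/4$. By
\eqref{prop:maps} and \eqref{lem:real}, a free orbit and a two-point trivial
$\{\pm1\}$-set have the same class in $\pi_0F^{h\{\pm1\}}$. The additive transfer
of this relation is $[H]=2[H/\pm1]$. Its multiplicative transfer is
$[H]=2+[H/\pm1]$. So $[H/\pm1]=2$ in $\pi_0F^{hH}$.
\end{proof}

\begin{lemma}\label{lem:core}
Under the hypotheses of \eqref{thm:split}, there is a map $K\ra R(N)$ which is
injective on $\Phi$, with projective cokernel.
\end{lemma}
\begin{proof}
If $M=1$, put $K_0=T$ and $\tilde K_0=Y$. If $M>1$, let $K_0$ and $\tilde K_0$ be
wedges of $e_p(M)/2$ copies of $U$ and of $\tilde U$. We first find a map
$\phi\colon K_0\ra S=\TMF_0(M)$ such that $\Phi S=\Phi K_0\oplus W$ with $W$
projective. For $M=1$ take the identity.

Let $M>1$, and let $O\subset\Omega_M$ be an orbit with stabilizers of order $p$.
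Choose an isomorphism from the fiber of $\mathcal X$ at $C_0$ to $O$. Its graph
is a $\kappa$-point of the affine coarse space of $\mathcal X\times_\M\M_0(M)$.
This point is the reduction of a point over $y^2=x^3-x$ (if $p=2$) or $y^2=x^3+1$
(if $p=3$) which is fixed by all automorphisms. The latter point is rational over
$\Q(\sqrt{-1})$ or $\Q(\sqrt{-3})$ respectively. Indeed, stable subgroups are
kernels of endomorphisms, and the second curve has $\Delta=-432$. Since $p$
ramifies in this field, our point is rational over $\F_p$.

So there is a function equal to $1$ at this point and to $0$ at the other
supersingular points. By the Leibniz rule and the vanishing line, some power of
it survives to $\pi_0(U\sm S)=[U,S]$. The resulting map identifies $\Phi U$ with
$\kappa[O]$. By \eqref{lem:orbits}, these maps together give $\phi$.

If $k\leq1$, then $R(N)$ is the wedge of $S$ and a projective module, and we are
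done. Let $k\geq2$. The module $\tilde K_0/K_0$ is real, so by \eqref{prop:maps}
the map $\tilde p\phi\colon K_0\ra J$ extends over $\tilde K_0$. This gives a map
to $R(N)$ from the pushout of $K_0\xleftarrow{p}K_0\ra\tilde K_0$. The pushout is
$K$, by definition if $M=1$ and by \eqref{lem:transfer} if $M>1$. As $p$ acts by
zero on fibers, the induced map is the direct sum
$$\Phi K_0\oplus(\Phi\tilde K_0/\Phi K_0)\ra\Phi S\oplus(\Phi J/\Phi S).$$
By \eqref{eq:pushout}, the map $\Phi\tilde K_0\oplus W\ra\Phi J$ is injective on
$\Phi K_0\oplus W$. This submodule contains all the $P$-invariants, so the map
is injective. Its source and target are projective, hence so is its cokernel
$W'$. Thus the displayed map is injective with cokernel $W\oplus W'$.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $K\ra X$ be a map of real modules which is injective on $\Phi$, with nonzero
projective cokernel. Then there is a wedge $Q$ of modules $Y_i$ and a map
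$K\vee Q\ra X$ which is an equivalence mod $p$.
\end{lemma}
\begin{proof}
Choose $Q$ with $\Phi Q$ isomorphic to the cokernel. By the Noether--Deuring
theorem, $V(Q)/\m$ is isomorphic to the cokernel of $V(K)/\m\ra V(X)/\m$ as a
$\Lambda$-module. Lifting this isomorphism and using \eqref{prop:maps}, we get a
map $f\colon X'=K\vee Q\ra X$ which is an isomorphism on $\Phi$. We must correct
it on the ordinary locus.

Let $H=\Hom_\Lambda(V(X')/p,V(X)/p)$, and let $H_0\subset H$ be the
$\F_p[j]$-submodule of $G$-traces. Every element of $f+H_0$ is induced by a map
$X'\ra X$, by \eqref{prop:maps}. After inverting $j$, both mod $p$ bundles
descend to free $\F_p[j^{\pm1}]$-modules. Choosing bases, we have
$H_0[j^{-1}]=H[j^{-1}]=M_n(\F_p[j^{\pm1}])$. The $j$-adic completion $\hat H_0$
is then a lattice in $M_n(\F_p((j)))$.

Let $L$ be the completed function field of the mod $p$ modular curve
$X_0(\ell)$ at its supersingular point. It is the fixed field of $\Sigma_\ell$ in
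a Galois extension of $\F_p((j))$ with group $G=\Sigma_{\ell+1}$. So it contains
no nontrivial abelian extension of $\F_p((j))$. By the norm limitation theorem of
local class field theory \cite{Ser}, every unit of $\F_p[[j]]$ is the norm of a
unit $u$ of $\cO_L$.

Let $u$ act by multiplication on one summand $Y_i$ of the completed mod $p$
bundle of $X'$, and by the identity on the rest. Its determinant is its norm.
Also $fu\in f+\hat H_0$, because $u-1$ factors through that projective summand.
Choose $u$ so that $\det(fu)$ is a power of $j$.

Elementary matrices show that $SL_n(\F_p[j^{\pm1}])$ is dense in
$SL_n(\F_p((j)))$. So $fu+j\hat H_0$ contains some
$g\in GL_n(\F_p[j^{\pm1}])$. Then $g-f\in\hat H_0\cap H_0[j^{-1}]=H_0$, so $g$ is
realized. It is invertible both at $j=0$ and away from it.
\end{proof}

\begin{proof}[Proof of \eqref{thm:split}]
We have $\rank V(K)<\psi(N)$ unless $p=2$ and $N=5$, where there is nothing to
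prove. So \eqref{lem:core} and \eqref{lem:spread} give a mod $p$ equivalence
$X'=K\vee Q\ra R(N)$.

To identify $Q$, compare ranks, and compare Brauer characters of fibers at an
element of order $\ell$. The values on the $\Phi Y_i$ are the $\ell$th roots of
unity. Lifting to characteristic zero shows that the value on $\Phi\B_N$ is
$e_\ell(N)$, which vanishes if $M=1$. The value on $\Phi K$ is $0$ if $M>1$, and
$1$ if $M=1$. This gives the multiplicities.

The map $V(X')\ra\B_N$ is injective with uniquely divisible cokernel. So the
cofiber of $X'\ra R(N)$ is rational, and its edge map is an isomorphism. The
boundary maps into $\pi_{\mathrm{odd}}X'$ and $H^1(\M,V(X')\otimes\omega^*)$
vanish, since these groups have bounded exponent. The snake lemma gives the claim
about $\Tors_*$ and $\Cok_*$.
\end{proof}

We can now read off the homotopy groups. At $p=3$, the $Y_i$ contribute nothing
to $\Tors_*$ or $\Cok_*$. We have $U'=U\sm(Y/T)$, and the transfer gives
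$Y'\simeq T\vee Y/T$. The groups for $T$ are listed in \eqref{thm:three}, and the
remaining ones are as follows.

\begin{prop}
At $p=3$, the group $\Tors_n(Y/T)$ is $\Z/3$ for $n\equiv11$, $14$, $21$, $24$,
$31$, $38$, $41$, $48$ modulo $72$, and $\Cok_n(Y/T)$ is $\Z/3$ for $n\equiv52$.
Otherwise these groups vanish.
\end{prop}
\begin{proof}
Map the exact sequence
$0\ra\pi_nY/\pi_nT\ra\pi_n(Y/T)\ra\Tors_{n-1}T\ra0$ to the corresponding sequence
in sheaf cohomology. The map on the left is onto, with kernel $\Cok_nT$. The map
on the right is the projection to filtration $1$. By \cite{Bau} its target is
$H^1(\M,\omega^*)=\alpha\,\F_3[\Delta^{\pm1}]$, and $\alpha\Delta^i$ is in the
image exactly when $i\not\equiv2\pmod3$. Apply the snake lemma.
\end{proof}

At $p=2$, the groups for the $Y_i$ are in \cite[4.1]{MR}, and those for $U$ are
in \cite[\S2]{BO}. This gives the complete answer unless $4$ divides $N$ and all
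odd primes dividing $N$ are $1$ mod $4$. In that case $Y'$ or $U'$ also occurs.
Their groups are given by the long exact sequences of
$$T\ra T\vee Y\ra Y'\qquad\text{and}\qquad U\ra\tilde U\ra U',$$
in which $\tilde U$ is $2$-adically $Y_0\vee Y_1\vee Y_2$ by \eqref{lem:spread}.
We have not tabulated these two sequences or resolved their extensions.

\section{Products on $R(N)$}

By a \dfn{product} on $R=R(N)$ we mean a map $\mu\colon R\sm R\ra R$ which induces
the multiplication of $\B_N$.

\begin{thm}\label{thm:ring}
For $N\neq4$ the following are equivalent.
\begin{enumerate}
\item The integral model $R(N)$ has a homotopy associative product.
\item It has a homotopy associative, commutative and unital product.
\item For both $p=2$ and $p=3$, writing $N=p^kM$, either $k\leq1$ or $e_p(M)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{lem:glue} we may work at one prime. Assume (3). The case $N=p=2$ is
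\eqref{prop:two}. Otherwise $\B_N/\B_M$ is projective, by \eqref{prop:key} if
$k=1$, and by \eqref{lem:orbits} and \eqref{lem:proj} if $e_p(M)=0$. So
$R^{\sm n}$ is the wedge of $S^{\sm n}$ and a projective module. By
\eqref{prop:maps}, a map $R^{\sm n}\ra R$ amounts to a map of bundles together
with a realization of its restriction to $S^{\sm n}$. The product of $S$
therefore extends uniquely to $R$, and the ring axioms extend with it. This
proves (2), which implies (1).

Now suppose that $k\geq2$ and $e_p(M)\neq0$, and let $\mu$ be a product. We use
the notation of \eqref{eq:cofibers}.

\emph{If $p=3$, then $\mu$ is not associative.} The product of the mod $3$ Moore
spectrum has associator $\pm q\alpha_1\partial^{\sm3}$ \cite{Tod}. Let $m$ be the
induced product on $S/3$, and put $c=r\mu-m(r\sm r)$. If $\mu$ is associative,
then
$$\bigl(m(m\sm1)-m(1\sm m)\bigr)r^{\sm3}
=m(r\sm c)-c(\mu\sm1)+c(1\sm\mu)-m(c\sm r).$$
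The descent spectral sequence for maps $R^{\sm n}\ra S/3$ involves only even
powers of $\omega$. So $c$, which vanishes on sheaves, has filtration at least
$4$, and no differential hits filtration $4$. Passing to leading terms, we get
$$\pm\alpha\,\delta^{\otimes3}=d\bar c\qquad\text{in }
\Ext^4(\B_N^{\otimes3},\omega^2\otimes\B_M/3).$$
Here $d$ is the Hochschild coboundary, $\alpha\in H^1(\M,\omega^2)$ detects
$\alpha_1$, and $\delta$ is the class of the extension \eqref{eq:pushout}.

Restrict to the Tate cohomology of $P=\Z/3$. The first map of \eqref{eq:pushout}
induces zero there, as $\I$ is projective. So there is a class
$\epsilon\in\hat H^{-1}(P,\B_N)$ with $\delta\epsilon=1$. Evaluate both sides on
$\epsilon^{\otimes3}$. The right side gives zero, because $\epsilon^2=0$ and
$\bar c(\epsilon,\epsilon)$ has even degree. The left side gives $\pm\alpha$.
This is nonzero, since $P$ fixes a point of $\Omega_M$, and at that point $\alpha$
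restricts to the nonzero class in $H^1(P,\kappa)$ which records the translation
of the Weierstrass coordinate $x$. This is a contradiction.

\emph{If $p=2$, then $\mu$ cannot exist.} The map $\mu(i(1),-)$ is an equivalence
inducing the identity. Composing $\mu$ with its inverse, we may assume that it is
the identity. As $2i=\iota\tilde p$, multiplication by $2$ on $R$ then factors
through $\mu(\iota\sm1)\colon J\sm R\ra R$. This factors through $\iota$ by
\eqref{prop:maps}, since $\I$ is an ideal. Hence $2r=0$.

Multiplication by $2$ on $S/2$ is $q\eta\partial$, so $q\eta\circ\partial r=0$.
By \eqref{eq:cofibers}, $q\eta=2\phi+\chi\tilde p$ for some
$\phi\colon\Sigma S\ra S/2$ and $\chi\colon\Sigma J\ra S/2$. Here
$2\phi=q\eta\partial\phi$, and $\chi=q\chi'$ because $[J,S]$ is torsion free.
Evaluating on $1$, we find
$$\eta(1-t)=2z+\chi'\tilde p(1)\qquad\text{in }\pi_1S,$$
where $z\in\pi_1S$, and $t=\partial\phi(1)\in\pi_0S$ is torsion.

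Let $\gamma\in\Aut(C_0)$ have order $4$. It fixes a point of $\Omega_M$, which
gives a ring map $S\ra E^{h\Z/4}$. In the target, both terms on the right are
transfers from $\{\pm1\}$. For $2z$ this is \eqref{lem:transfer}. For the other
term, note that $E\sm J$ is a retract of a spectrum induced from $\{\pm1\}$,
because $E\sm Z$ is induced. So $\eta(1-t)=\tr\xi$ for some
$\xi\in\pi_1E^{h\{\pm1\}}$.

Let $\zeta s$ be the class of $\xi$ in filtration $1$. Restricting to $\{\pm1\}$
gives $s+\gamma s\equiv a_1\pmod2$. It follows that $s$ generates $\omega$. For
otherwise $s\equiv a_1f$, and then $s+\gamma s\equiv a_1(f+\gamma f)$ would
vanish to second order.

Since $\nu\eta=0$, we have $\tr(\nu\xi)=0$. So the corestriction
$\cores(\zeta^4a_3s)\in H^4(\Z/4,\omega^4)$ is a boundary, necessarily of $d_3$
on $H^1(\Z/4,\omega^3)$. As $\gamma^2=-1$ on $\omega^3$, the latter group is
$\omega^3/(1-\gamma)$, and it consists of corestrictions. By \eqref{eq:d3}, there
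is thus an $f\in\pi_0E$ with
$$\cores\bigl(\zeta^4a_3(s-a_1f)\bigr)=0.$$
By periodicity, this says that $(1+\gamma)(a_3(s-a_1f))=2(1+\gamma)g$ for some
$g\in\omega^4$. Then $v=a_3(s-a_1f)-2g$ generates $\omega^4$, and $\gamma v=-v$.
But $\gamma$ acts trivially on the fiber of $\omega^4$ at the characteristic zero
lift of $(C_0,\gamma)$. This is a contradiction.
\end{proof}

\begin{rem}
For $N>1$ no $E_\infty$-algebra realizes the algebra $\B_N$; compare \cite{Dev}.
To see this, take any prime $p$ dividing $N$ and complete at a supersingular
point. The ring $B$ is regular and $B/p$ is singular by \eqref{eq:KM}, so $p$
lies in the square of the maximal ideal. By \cite{BSY}, a nonzero $K(2)$-local
$E_\infty$-ring maps to a Lubin--Tate spectrum. This would give a local
homomorphism $B\ra W(\kappa')[[u_1]]$ for a perfect field $\kappa'$, which is
impossible.
\end{rem}

\end{document}
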